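\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\hd#1{\medskip\noindent{\sl #1}}
\def\gb{{\bar g}}
\def\IC{{\mathbb C}}
\def\IP{{\mathbb P}}
\def\CA{{\cal A}}
\def\CC{{\cal C}}
\def\CG{{\cal G}}
\def\CH{{\cal H}}
\def\CI{{\cal I}}
\def\CM{{\cal M}}
\def\CO{{\cal O}}
\def\CZ{{\cal Z}}
\def\bY{{\bf Y}}
\def\H{{\rm H}}
\def\ch{{\rm ch}}
\def\RHom{{\rm RHom}}
\DeclareMathOperator{\Res}{Res}

\begin{document}
\centerline{\bf FRECKLED INSTANTONS OF ARBITRARY RANK}
\bigskip
{\small A freckled instanton on $\IP^1\times C$ can be modified along a
fibre, and this changes its charge. We prove that the resulting identities
are all the relations of the quantum cohomology ring which such instantons
define on the moduli space of stable bundles on $C$, for any rank and any
coprime degree.

The relations are written explicitly on the Seiberg-Witten curve. The
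spectrum of the ring is shown to be the solution set of one polynomial
equation. Already in rank three it contains points away from the maximally
degenerate curves.}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

The cohomology of the moduli space $V$ of stable bundles on a Riemann
surface $C$ is a quotient of a free algebra, and the relations are produced
by the unstable bundles. The same bundles appear in the gauged linear sigma
model with target $V$. Its instantons pass through them at isolated points
of the worldsheet, the freckles of \cite{LNS}. One may therefore hope to
read off from the freckles the quantum correction to each classical
relation.

In rank two the corrected ring is known. It was conjectured in \cite{BJSV},
derived from the twisted ${\cal N}=2$ theory on $S^2\times C$ in
\cite{LNS,LM}, and established for stable maps in \cite{Mu}. Much less is
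known in rank $N\geq3$. The contribution of the maximally degenerate
Seiberg-Witten curves to the Donaldson invariants was found in \cite{MM}.
For $N=3$ Daemi and Xie exhibited the corresponding eigenvalues in the
instanton Floer homology of $S^1\times C$, and conjectured that there are no
others \cite[Conj.~7.3]{DX}. The strongest result we know of \cite{DIS}
shows that their list is complete among the eigenvalues lying over these
curves, and leaves $N>3$ open. We are not aware of a presentation of the
ring, or a determination of its spectrum, for any $N\geq 3$.

In this note we obtain both, for all ranks $N$, coprime degrees $0<d<N$ and
genera $g\geq2$. Theorems 1 and 2 give the presentation. Theorem 3 says that
the vacua are exactly the triples of monic polynomials $P=x^N+O(x^{N-2})$,
$A$, $B$, of degrees $N$, $N(g-1)+d$, $Ng-d$, which obey
\be\label{main}
PAB-\mu'A^2-\mu B^2=(P^2-4\mu\mu')^g .
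\ee
Here $q$ counts the instantons, and
\be\label{mu}
\mu=(-1)^{N(g-1)}(-q)^d,\qquad \mu'=(-1)^{N(g-1)}(-q)^{N-d}.
\ee
For $N=3$ this equation has solutions of a kind absent from the list of
\cite{DX}.

As in \cite{LNS}, the ring is defined by four dimensional instantons, and
the theorems are proved for that ring. Its comparison with stable maps and
with Floer homology is commented on below, but is neither proved nor used.

\section{Instantons on a product of two curves}

\hd{The moduli spaces.}
Put $\gb=g-1$. Let $\omega\in\H^2(C)$ be the class of a point and
$K=2\gb\omega$. Cohomology has complex coefficients, and degrees are complex
degrees. The space $V$ parametrizes stable bundles of rank $N$ with a fixed
determinant $\cal L$ of degree $d$.

Let $\CM_k$ be the moduli space of torsion free sheaves $E$ of rank $N$ on
$\IP^1\times C$ which are stable on the generic fibre $\{{\rm pt}\}\times C$
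and have
$$
\det E=\CO(j)\boxtimes{\cal L},\qquad \tfrac12c_1(E)^2-N\ch_2(E)=k .
$$
The charge $k$ fixes $j$ modulo $N$, and we identify $E$ with its twists by
$\CO_{\IP^1}(1)$. We use the following standard facts \cite{HL,Mo}. The
scheme $\CM_k$ is projective, being the Gieseker space for a polarization in
which $C$ is small. It carries a universal sheaf and a perfect obstruction
theory with virtual tangent bundle $-\RHom(E,E)_0$, of rank $\dim V+2k$. It
is empty for $k<0$, and $\CM_0=V$.

The restriction $E_0$ of $E$ to the fibre $C_0=\{0\}\times C$ can be any
kind of sheaf. It is an unstable bundle at a two dimensional freckle, and it
has torsion at a point-like instanton.

\hd{Observables.}
Let $\CH_{r,e}$ be the cohomology of the smooth stack of coherent sheaves of
type $(r,e)$, that is of rank $r$ and degree $e$, on $C$. By \cite{He} it is
generated by the positive degree K\"unneth components of the Chern character
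of the universal sheaf. It is free if $r>0$, while
$\CH_{0,n}={\rm Sym}^n(\H^*(C)[z])$. Let $\CA$ be the quotient of
$\CH_{N,d}$ by the condition $c_1=d\omega$. For $\tau\in\CA$ set
$$
\langle\tau\rangle=\sum_k q^k\int_{[\CM_k]^{\rm vir}}\tau(E_0),
\qquad \deg q=2,
$$
where the universal sheaf is twisted by the rational line bundle on $\CM_k$
that makes $c_1(E_0)=d\omega$. The quantum cohomology ring is
$$
R=\CA[q]\,\big/\,\{\tau:\ \langle\tau\tau'\rangle=0\ \hbox{for all }\tau'\}.
$$

\hd{Remark.}
For $N=2$ this is the ring whose correlators are computed in \cite{LNS}. It
is identified there with the ring of the non-linear sigma model because
$c_1(V)>0$. Mathematically this identification is an instance of quasimap
wall-crossing, which is proved for GIT quotients in \cite{Zh}, and for
sheaves on surfaces and Higgs sheaves on curves in \cite{Nes}. We do not
carry it out for $V$.

\hd{The Hall product.}
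Given classes $a,b$, push $a(G)b(G')$ forward from the smooth stack of
extensions $0\to G\to F\to G'\to0$ to the stack of sheaves $F$. The result
$a*b$ is the associative cohomological Hall product \cite{KS,JL}. The fibres
are Quot schemes with virtual tangent bundle $\RHom(G,G')$. If $F$ has type
$(N,d)$ and $G$ has type $(r,e)$, its rank is
$$
\chi_{r,e}=rd-Ne-r(N-r)\gb .
$$
Since $\ch\,G'=\ch\,F-\ch\,G$, each $a*b$ is an $\CH_{N,d}$-linear
combination of classes $a'*1$. Up to the Koszul sign, $b*a$ is the same
combination of the classes $1*a'$.

\hd{Classical relations.}
One has
\be\label{cl}
\H^*(V)=\CA\,/\,(a*1:\ a\in\CH_{r,e},\ 0\leq r<N,\ Ne>rd).
\ee
This is a form of the theorem of Earl and Kirwan \cite{EK}; for quivers it
appears in this language in \cite{FR}. We recall the argument.

Enumerate the Harder-Narasimhan strata compatibly with the inclusion of
their polygons. The stratification is perfect \cite{AB,He}, so the
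cohomology of a stratum is spanned by products of classes $a_1,\dots,a_l$
from the stacks of its factors. The class $a_1*\dots*a_l$ vanishes on the
union of the earlier strata. When the given stratum is added, it becomes the
Gysin image of that product, because the filtration is unique. Hence a class
which vanishes on the stable locus can be removed, stratum by stratum, by
subtracting Hall products with a destabilizing first factor. The process is
finite since the codimensions tend to infinity. Finally, the cohomology of
the stable locus is $\H^*(V)$ tensored with the free algebra on the
components of $c_1$ \cite{AB}.

\hd{Modification along a fibre.}
A quotient of $E_0$ can be traded for a subsheaf at the price of changing
the charge. The idea goes back to the work of Bertram on Grassmannians
\cite{Be}. For point-like modifications it underlies \cite{Nek,Neg}, and for
quiver varieties see \cite{BT}.

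\hd{Lemma.} {\it For $a\in\CH_{r,e}$, $\tau\in\CA$ and $k'=k+Ne-rd$,}
$$
\int_{[\CM_{k'}]^{\rm vir}}\tau\cdot(a*1)=\int_{[\CM_k]^{\rm vir}}\tau\cdot(1*a).
$$

\hd{Proof.}
Let $\CZ$ parametrize the pairs $E'\subset E$ with $E\in\CM_k$ and $G=E/E'$
a sheaf of type $(r,e)$ on $C_0$. The sheaf $E'$ is torsion free and agrees
with $E$ on the generic fibre. Its charge is $k'$, because
$\ch(E/E')=r[C_0]+e[{\rm pt}]$. Put $G'=E'/E(-C_0)$. The normal bundle of
$C_0$ is trivial, so there are exact sequences
$$
0\to G'\to E_0\to G\to0,\qquad 0\to G\to E'_0\to G'\to0 .
$$
The pair is recovered from $E$ and the first sequence, and also from $E'$
and the second. Thus $\CZ$ is a relative Quot scheme both over $\CM_k$ and
over $\CM_{k'}$.

Each description makes $\CZ$ a fibre product with a stack of extensions, and
so gives it a perfect obstruction theory. The virtual tangent bundles are
$$
-\RHom(E,E)_0+\RHom_C(G',G),\qquad -\RHom(E',E')_0+\RHom_C(G,G').
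$$
They are equal in K-theory, since by adjunction
\begin{align*}
\RHom(E,E)-\RHom(E',E')&=\RHom_C(E_0,G)-\RHom_C(G,E_0')\\
&=\RHom_C(G',G)-\RHom_C(G,G').
\end{align*}
The virtual class of a projective scheme depends only on the scheme and on
this K-class \cite{Si}, so the two virtual classes agree. Also
$\ch\,E_0=\ch\,E_0'$. In particular the normalizing twists agree, and
twisting commutes with the Hall product. Integrating $\tau\,a(G)$ over $\CZ$
in the two ways proves the lemma. $\square$

\hd{Theorem 1.} {\it The ring $R$ is the quotient of $\CA[q]$ by the
relations
\be\label{rel}
a*1=q^{Ne-rd}\;1*a,\qquad a\in\CH_{r,e},\quad 0\leq r<N,\quad Ne>rd .
\ee
It is a free $\IC[q]$-module, and $R/qR=\H^*(V)$.}

\hd{Proof.}
Let $\CI$ be the homogeneous ideal generated by (\ref{rel}). By the lemma
all its correlators vanish. By (\ref{cl}), $\CA[q]/(\CI,q)=\H^*(V)$. So
homogeneous lifts $\tau_i$ of a basis of $\H^*(V)$ span $\CA[q]/\CI$ over
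$\IC[q]$. At $q=0$ the matrix $\langle\tau_i\tau_j\rangle$ is the Poincar\'e
pairing, so its determinant is not zero. Hence no non-trivial combination of
the $\tau_i$ vanishes in $R$. $\square$

\medskip
Exchanging $G$ and $G'$ shows that, once $q$ is inverted, (\ref{rel}) holds
for $Ne<rd$ too.

\hd{Correlation functions.}
By (\ref{cl}), an observable of degree greater than $\dim V$ is a
combination of left hand sides of (\ref{rel}). Replacing them by the right
hand sides lowers its degree in $\CA$. After finitely many steps every
correlator is reduced to the classical intersection numbers of \cite{JK}.

\section{The relations on the Seiberg-Witten curve}

\hd{Generating series.}
For a family $F$ of sheaves on $C$ put
$$
\bY_F(x)=\sum_{k\geq0}(-1)^kc_k(F)\,x^{{\rm rk}F-k},
$$
and let $\Psi_F$ be the same series for the index bundle
${\rm R}\Gamma(C,F\otimes K_C^{1/2})$. By Riemann-Roch the K\"unneth
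decomposition along $C$ reads
$$
\log\bY_F=\log Y_F+\psi_F-\omega\,\Psi_F'/\Psi_F ,
$$
where $\psi_F$ is the $\H^1(C)$ component. For the universal sheaf of type
$(N,d)$ we drop the subscript. The algebra $\CA$ is freely generated by the
coefficients of $Y=x^N+O(x^{N-2})$, $\psi=O(x^{-2})$ and
$\Psi=x^d+O(x^{d-1})$. We also use
$$
\kappa=\mu\mu'=(-q)^N,\qquad y=Y-\kappa/Y,\qquad \Theta=\Psi\,Y^{\gb}.
$$
For a Laurent series in $1/x$, we write $[\ ]_+$ for the polynomial part,
$[\ ]_-$ for the rest, and $\Res$ for the coefficient of $1/x$.

\hd{Point-like instantons.}
The length one quotients and subsheaves of $F$ at $p\in C$ form the virtual
projectivizations of $F_p^\vee$ and of $F_p\otimes T_pC[-1]$. The hyperplane
classes are $z$ and $-z$. The usual push-forward formula gives, for
$\phi\in\CH_{0,1}=\H^*(C)[z]$,
\be\label{pt}
1*\phi=\Res_z\int_C\frac{\phi}{\bY_F(z)},\qquad
\phi*1=(-1)^{{\rm rk}F-1}\Res_z\int_C\phi\,\bY_F(z+K).
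\ee
So the relations (\ref{rel}) of type $(0,1)$ say that
\be\label{sw}
[\,\bY(x+K)+\kappa/\bY(x)\,]_-=0 .
\ee
This is a form of the Dyson-Schwinger equation of \cite{Nek}. Its $\H^0(C)$
component is the Seiberg-Witten curve $Y+\kappa/Y=P(x)$, with $P$ a
polynomial.

The relations of type $(0,n)$ follow from (\ref{sw}). Indeed, the stack of
full flags in a torsion sheaf is generically an $n!$-fold cover, so
$\CH_{0,n}$ is spanned by the products $\phi_1*\dots*\phi_n$. Their factors
can be moved to the other side of $1$ one at a time.

\hd{Sources.}
Take polynomials $f(x)$, $v(x)$ and $\eta(x)\in\H^1(C)[x]$ with arbitrary
nilpotent coefficients, those of $\eta$ being odd. Put
$$
a(G)=\exp\int_C{\rm Tr}\,{\bf h}(G),\qquad
{\bf h}(x)=\int_0^x(f+\eta)\,dx+v(x)\,\omega ,
$$
where ${\rm Tr}\,x^k=k!\,\ch_k$. The Taylor coefficients of $a$ in the
sources span every $\CH_{r,e}$. Define
\begin{gather*}
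Y_+=Y,\qquad Y_-=\kappa/Y,\qquad
\Omega_+=y^{2\gb}/\Theta,\qquad\Omega_-=\Theta/\mu,\\
D_\pm=f'\pm\frac{Y'}{Y},\qquad
\CG_\pm=D_\pm^{\gb}\exp\Big(v-\frac1{2D_\pm}\int_C(\eta\pm\psi)^2\Big).
\end{gather*}
Let $t_1,\dots,t_N$ be the large roots of $Y_\pm(t)e^{f(t)}=w$, where
$w\to\infty$ for the upper sign and $w\to0$ for the lower one. For
$I\subset\{1,\dots,N\}$ put $\Delta_I=\prod_{i\neq j\in I}(t_i-t_j)$, and
\be\label{X}
X_r^\pm=\sum_{|I|=r}\Delta_I^{-\gb}\prod_{i\in I}\Omega_\pm(t_i)\,\CG_\pm(t_i).
\ee
The sum is symmetric in the roots, so $X_r^+$ is a Laurent series in $1/w$
and $X_r^-$ is a Laurent series in $w$.

\hd{Theorem 2.} {\it The ring $R[q^{-1}]$ is the quotient of
$\CA[q,q^{-1}]$ by (\ref{sw}) and by the coefficients, in $w$ and in the
sources, of}
\be\label{XX}
X_r^+=X_r^-,\qquad r=1,\dots,N-1 .
\ee

\medskip
The proof occupies the rest of this section. For $0\leq r\leq N$ we collect
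the two sides of (\ref{rel}) into
\begin{align*}
Z_r&=\sum_e(-1)^{\chi_{r,e}+(r-1)e}\,w^{-e}\;a*1,\\
\widetilde Z_r&=\sum_e(-1)^{\chi_{r,e}+(r-1)e}\,w^{-e}q^{Ne-rd}\;1*a .
\end{align*}
For degree reasons $Z_r$ contains finitely many positive powers of $w$, and
$\widetilde Z_r$ finitely many negative ones. When $r=0$ we denote the
subsheaf by $T$, and write $Z_0[b]$ for $Z_0$ with $a$ replaced by
$a\,b(T)$.

\hd{Localization.}
We first show that, with the roots $t_i$ of the upper sign,
\be\label{loc}
Z_r=\sum_{|I|=r}\Delta_I^{-\gb}\;
Z_0\Big[\prod_{i\in I}Y_T(t_i)^{-2\gb}\Big]
\prod_{i\in I}\frac{Y^{\gb}\CG_+}{\Psi}(t_i).
\ee
The computation adapts the proof of the Vafa-Intriligator formula in
\cite{MO} to sheaves with torsion.

It is enough to check (\ref{loc}) on the families
$F=T_0\oplus M_1\oplus\dots\oplus M_N$ of the following kind. The $M_i$ are
fixed line bundles, scaled by a torus whose weights $m_i$ we set to distinct
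non-zero numbers. The sheaf $T_0$ is a sum of $n_0$ point sheaves varying
over $(C\times\IP^{n_0})^{n_0}$. On this family the free generators of
$\CH_{N,d}$ become, up to constants and a triangular change, the power sums
in ${\rm Sym}^{n_0}(\H^*(C)[z])$. These are algebraically independent up to
a degree which grows with $n_0$.

The fixed subsheaves are $G=T\oplus\bigoplus_{i\in I}L_i$, with
$T\subset T_0$ of length $n$ and $L_i\subset M_i$ line bundles. Write
$c_1(L_i)=t_i+\xi_i+\nu_i\omega$, where $t_i$ is for the moment a variable.
Let $\{G,F\}$ be the Euler class of the dual of $\RHom(G,F)$. Riemann-Roch
gives
\be\label{rr}
\frac1{\{L,F\}}=\frac{Y_F(t)^{\nu+\gb}}{\Psi_F(t)}
\exp\int_C\Big(\xi\,\psi_F(t)+\frac{\xi^2}2\,\frac{Y_F'(t)}{Y_F(t)}\Big).
\ee
From this formula and Serre duality,
\begin{align*}
\{L_i,L_j\}\{L_j,L_i\}&=(-1)^{\nu_i+\nu_j}\big[(t_i-t_j)(t_j-t_i)\big]^{-\gb},\\
\{L_i,T\}\{T,L_i\}&=(-1)^n\,Y_T(t_i)^{-2\gb}.
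\end{align*}

By virtual localization \cite{GP}, $(-1)^{\chi_{r,e}}a*1$ is a sum over the
fixed loci of $a(G)/\{G,F-G\}$, with the weight zero part of the denominator
read as integration. The cross terms are the factors just computed. The
integration over $T$ gives $(-1)^{Nn}$ times the Hall product with $1$. The
bundle $L_i$ moves in the virtual projectivization of $\RHom(L_i,M_i)$ over
the Jacobian $J$, and contributes the residue at $t_i=m_i$ of
$$
(-1)^g\int_J\frac{a(L_i)}{\{L_i,F\}}
=\frac{Y^{\gb}D_+\CG_+}{\Psi}(t_i)\;\rho(t_i)^{\nu_i},\qquad\rho=Ye^f .
$$
This integral is Gaussian, since $\int_C\xi^2=-2\theta$ and
$\int_Je^\theta=1$. Together with the sign $(-1)^{(r-1)e}$ in $Z_r$, the
signs above combine into $(-1)^{(N-1)n}$, which is the sign in $Z_0$.

Only $\nu_i\leq\deg M_i$ contribute, so we may sum over $\nu_i\leq\nu_0$
with $\nu_0$ large. For small $w$ the sum converges on a circle around $m_i$
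to $(\rho/w)^{\nu_0}/(1-w/\rho)$. The only pole left inside is at $\rho=w$,
and it contributes the factor $1/D_+$. This proves (\ref{loc}) for small
$w$. On our family both sides are rational in $w$, the right side being a
symmetric rational function of the roots. Expansion at $w=\infty$ gives
(\ref{loc}).

\hd{Summing over the torsion.}
Expand in powers of $1/w$ and factor
$$
1-\rho/w=U_+U,\qquad \log U=[\log(1-\rho/w)]_- .
$$
Let $b$ be any polynomial in the coefficients of $Y_T$. Adding to $T$ a
point sheaf at a fixed $p\in C$ leaves $Y_T$ unchanged and multiplies $a$ by
$e^{f(z)}$. Apply the push-forward formulas behind (\ref{pt}) to the two
sides of
$$
((ab)*\phi)*1=(ab)*(\phi*1),\qquad \phi=\omega\,z^me^{f(z)},\quad m\geq0 .
$$
After summing over the length one finds that
$Z_0[\,b\,(1-\rho(x)/w)/Y_T(x)\,]$ has no negative powers of $x$. The
coefficients of $U_+^{-1}$ are polynomials in $x$, so the same is true of
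$Z_0[\,b\,U(x)/Y_T(x)\,]$. The latter is $Z_0[b]+O(1/x)$, and therefore
equals $Z_0[b]$. Since $b$ is arbitrary, $Y_T$ can be replaced by $U$ inside
$Z_0$, and
\be\label{sub}
Z_r=Z_0\sum_{|I|=r}\Delta_I^{-\gb}\prod_{i\in I}
\frac{Y^{\gb}\CG_+}{\Psi\,U^{2\gb}}(t_i).
\ee

\hd{From subsheaves to quotients.}
Let a hat mean that the sources change sign and $w$ is replaced by
$\kappa/w$. Since $a(G)=a(F)/a(G')$, the definitions give
\be\label{hat}
\widetilde Z_r=(-1)^{(N-r-1)d}\,q^{-rd}\,(\kappa/w)^d\,a(F)\,\widehat Z_{N-r}.
\ee
The hatted roots are the roots $t_i$ of the lower sign. Moreover
$\widehat D_+=-D_-$ and $\widehat\CG_+\CG_-=(-1)^{\gb}D_-^{2\gb}$. Put
$$
\lambda=\Big[\log\Big(1-\frac{\kappa e^f}{wY}\Big)\Big]_+ .
$$
Since $f$ is nilpotent, $\lambda$ is a nilpotent polynomial in $x$ and
$1/w$. We claim that
\be\label{wei}
Y-\frac{\kappa}{w}e^f=e^\lambda\,\widehat U\,\prod_{j=1}^N(x-t_j).
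\ee
Each coefficient we need involves only finitely many coefficients of $Y$. So
we may take $Y$ to be a numerical Laurent polynomial, and $\kappa/w$ large.
The left side divided by $\prod(x-t_j)$ then has a single valued logarithm
of polynomial growth in $|x|\geq1$. Its negative part, computed on $|x|=1$,
is $\log\widehat U$. Its polynomial part, computed near infinity, is
$\lambda$. This proves (\ref{wei}), and differentiation at $x=t_i$ gives
$$
\widehat U(t_i)\prod_{j\neq i}(t_i-t_j)=-\big(e^{-\lambda}YD_-\big)(t_i).
$$

Now apply (\ref{sub}) to $\widehat Z_{N-r}$, and divide the term labelled by
the complement of $I$ by the single term of $\widehat Z_N$. The ratio is
$$
\Delta_I^{-\gb}\prod_{i\in I}\bigg(
\frac{\Psi\,\widehat U^{2\gb}}{Y^{\gb}\,\widehat\CG_+}(t_i)
\prod_{j\neq i}\big[-(t_i-t_j)^2\big]^{\gb}\bigg)
=\Delta_I^{-\gb}\prod_{i\in I}(-1)^{N\gb}
\big(\Theta\,\CG_-e^{-2\gb\lambda}\big)(t_i).
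$$
By (\ref{hat}) and (\ref{mu}),
\be\label{minus}
\widetilde Z_r=\widetilde Z_0\;X_r^-\big|_{v\to v-2\gb\lambda}.
\ee

\hd{End of the proof.}
From here on we work modulo (\ref{sw}). The product
$$
\Big(1-\frac{Ye^f}w\Big)\Big(1-\frac{\kappa e^f}{wY}\Big)
=1-\frac{Pe^f}w+\frac{\kappa e^{2f}}{w^2}
$$
has no negative powers of $x$. Hence $U=e^\lambda/(1-\kappa e^f/wY)$. At a
root of $Ye^f=w$ this equals $e^\lambda Y/y$, and (\ref{sub}) becomes
\be\label{plus}
Z_r=Z_0\;X_r^+\big|_{v\to v-2\gb\lambda}.
\ee
The relations of rank zero say that $Z_0=\widetilde Z_0$. This is $1$ plus a
nilpotent polynomial in $1/w$, so it can be cancelled between (\ref{minus})
and (\ref{plus}). The shift of $v$ is invertible and involves finitely many
powers of $w$. Thus $Z_r=\widetilde Z_r$ for all sources if and only if
$X_r^+=X_r^-$ for all sources. Theorem 2 now follows from Theorem 1.
$\square$

\section{The vacua}

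\hd{Quantum Mumford relations.}
In (\ref{XX}) take $r=1$, $f=0$ and $\eta$ constant in $x$. Extract the top
power of $\eta$ and the term $x^m$ linear in $v$. This replaces $\CG_\pm$ by
$x^m/D_\pm$, up to a common non-zero constant. The residue theorem in an
annulus containing the roots gives, for any Laurent series $\varphi$,
$$
\sum_i\frac{\varphi(t_i)}{D_\pm(t_i)}
=\pm\sum_{\nu\in{\mathbb Z}}w^{-\nu}\Res\,\varphi\,Y_\pm^\nu .
$$
So $\Omega_+Y_+^\nu+\Omega_-Y_-^\nu$ is a polynomial for every $\nu$. In
particular
\be\label{AB}
A=\Theta+\frac{\mu\,y^{2\gb}}{\Theta},\qquad
B=\frac{Yy^{2\gb}}\Theta+\frac{\mu'\Theta}Y
\ee
are monic polynomials over $R$, of degrees $N\gb+d$ and $Ng-d$. At $q=0$
these are relations of Mumford type: the Chern classes of two index bundles
vanish beyond their ranks. From (\ref{AB}),
\be\label{inv}
Y_+A-\mu B=y\,\Theta,\qquad \mu B-Y_-A=\mu\,y^{2\gb+1}/\Theta .
\ee
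Multiplying these and using $y^2=P^2-4\kappa$, we find that (\ref{main})
holds in $R[x]$.

Now fix a number $q\neq0$. A {\sl vacuum} is a homomorphism $R\to\IC$ with
this value of $q$. Equivalently, it is a simultaneous eigenvalue of the
observables.

\hd{Theorem 3.} {\it The map to $(P,A,B)$ is a bijection from the vacua onto
the solutions of (\ref{main}) in monic polynomials of degrees $N$, $N\gb+d$,
$Ng-d$ with $P=x^N+O(x^{N-2})$. The eigenvalue of $c_1(V)$ is $2N$ times the
subleading coefficient of $A$.}

\hd{Proof.}
A vacuum kills $\psi$. The polynomial $P$ determines $Y$, and then
(\ref{inv}) determines $\Theta$. So the map is injective. Riemann-Roch gives
$c_1(V)=-2N\int_C\ch_2$, and $-\int_C\ch_2$ is the subleading coefficient of
$\Psi$, hence of $\Theta$ and of $A$.

Conversely, take a solution of (\ref{main}). Let $\CC$ be the normalization
of the irreducible affine curve $Y+\kappa/Y=P(x)$. It has two points at
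infinity, $\infty_+$ where $Y=\infty$ and $\infty_-$ where $Y=0$. Denote the
involution $Y\mapsto\kappa/Y$ by a superscript star. The function
$\Theta=(YA-\mu B)/y$ satisfies
$$
\Theta+\Theta^*=A,\qquad \Theta\,\Theta^*=\mu\,y^{2\gb},
$$
so it is regular on $\CC$. The expansions of $Y$ and $\Theta/Y^{\gb}$ at
$\infty_+$, together with $\psi=0$, define a homomorphism $\CA\to\IC$. It
reproduces $A$ and $B$ through (\ref{AB}). We must check that it satisfies
(\ref{sw}) and (\ref{XX}).

Put $\Phi=\Theta/y^{\gb}$. Using $yY'/Y=P'$ and $2Y=P+y$ one finds
$$
\bY(x+K)+\kappa/\bY(x)=P+\omega\,\big(2\gb P'-y\,\Phi'/\Phi\big).
$$
The product $\Phi\Phi^*$ is constant. Hence $y\Phi'/\Phi$ is invariant under
the involution, and $\Phi$ has zeroes or poles on $\CC$ only at points where
$y=0$ and $dx\neq0$. So $\Phi'/\Phi$ has at most simple poles, all at zeroes
of $y$. Thus $y\Phi'/\Phi$ is a polynomial, and (\ref{sw}) holds.

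Next let $\Omega=\Theta^*/\mu$ and $D=d\log(Ye^f)/dx=P'/y+f'$, and form
$\CG$ from $D$ as before. Let $X_r$ be the sum (\ref{X}) built from these
functions at the $N$ points $p_i\in\CC$ where $Ye^f=w$, with
$t_i=x(p_i)$. It is rational in $w$, and $X_r^\pm$ are its expansions at
$w=\infty$ and $w=0$. So (\ref{XX}) holds provided $X_r$ has no pole at any
$w_0\neq0$.

\hd{Absence of poles.}
Keep $\eta$ and $v$ nilpotent, but let $f$ be a polynomial of any fixed
degree $\geq1$ with small complex coefficients. On a small circle around
$w_0$ the function $X_r$ is holomorphic in $w$ and $f$. Suppose that it is
holomorphic inside the circle for generic $f$. Then $\oint w^mX_r\,dw$
vanishes identically in $f$ for all $m\geq0$, and the Taylor coefficients of
$X_r$ in $f$ have no pole at $w_0$. So it suffices to show, for generic $f$,
that $X_r$ stays bounded as $w$ tends to any $w_1$ inside the circle.

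Group the $p_i$ into clusters according to the limit $x_0$ of $t_i$. Since
$Y=we^{-f}$, a cluster tends to a single point of the plane curve. The
factors of $\Delta_I$ joining different clusters are holomorphic and
invertible, so we can treat the clusters one at a time. Recall that $\Omega$
is regular. Note also that $D\CG$ is a polynomial of degree $g$ in $D$,
because $(\int_C\eta^2)^{g+1}=0$. There are three cases.

\smallskip
(a) $y\neq0$ at the limit point. For generic $f$ the zeroes of $D$ are
simple, so the cluster has at most two points. A single point causes no
singularity. For two points and any holomorphic $\varphi$, the sum
$$
\frac{\varphi(t_1)}{D(t_1)}+\frac{\varphi(t_2)}{D(t_2)}
=\frac1{2\pi i}\oint\frac{\varphi\,Ye^f\,dx}{Ye^f-w}
$$
is bounded. This controls the terms in which $I$ contains one of the two
points. If $I$ contains both, it controls the exponent in
$\CG(p_1)\CG(p_2)$, and the remaining factor is a power of the bounded ratio
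$D(t_1)D(t_2)/(t_1-t_2)^2$.

\smallskip
(b) $y=0$ and $P'\neq0$. Here $Y$ is a local coordinate and $dx=0$, so the
cluster is a single point. The function $D$ has a simple pole, and $\CG$ has
a pole of order at most $\gb$. The limit point is fixed by the involution
and $\Omega\Omega^*=y^{2\gb}/\mu$, so $\Omega$ has a zero of order $\gb$.
The product is bounded.

\smallskip
(c) The plane curve is singular, with $y^2$ vanishing to order $m\geq2$ at
$x_0$. Then $P'/y$ tends to finite limits $\pm c$, and $c\neq0$ only for
$m=2$. For generic $f$ the limits $f'(x_0)\pm c$ of $D$ are not zero, so
$\CG$ is bounded. With $\epsilon=\log(w/w_1)$, the cluster consists of two
points with
$$
t_{1,2}-x_0\sim\frac{\epsilon}{f'(x_0)\pm c},\qquad
|y(p_{1,2})|\asymp|\epsilon|^{m/2}.
$$
The terms containing one of them are bounded. The points $p_2$ and $p_1^*$
lie on the same branch at comparable distances from the singularity.
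Therefore
$$
|\Omega(p_1)\Omega(p_2)|\asymp|\Omega\Omega^*(p_1)|\asymp|\epsilon|^{m\gb}.
$$
On the other hand $|t_1-t_2|\asymp|\epsilon|^{m/2}$. For $m=2$ this follows
from $c\neq0$. For $m>2$ it follows from $y(p_2)\sim-y(p_1)$ and
$f(t_1)-f(t_2)=\log\big(Y(p_2)/Y(p_1)\big)$. So the pole of
$(t_1-t_2)^{-2\gb}$ is cancelled in the terms containing both points.

\smallskip
This proves (\ref{XX}), and with it Theorem 3. $\square$

\hd{Vacua as divisors.}
The polynomials $A$ and $B$ are traces of $\Theta$ and $\Theta/Y$, up to a
constant. So a vacuum is the same thing as a polynomial $P$ together with a
function $\Phi$ on $\CC$ such that $\Phi y^{\gb}$ is regular, $\Phi\sim x^d$
at $\infty_+$, and $\Phi\Phi^*=(-1)^{\gb}\mu$. Its divisor is
\be\label{div}
(\Phi)=d\,(\infty_--\infty_+)+\sum_jn_j\,(s_j-s_j^*),\qquad|n_j|\leq m_j\gb ,
\ee
where $s_j,s_j^*$ lie over the zeroes of $P^2-4\kappa$ of even order $2m_j$.
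The divisor of $Y$ is $N(\infty_--\infty_+)$, and $\gcd(N,d)=1$. Hence, if
all $n_j$ vanish, $\CC$ is rational. In particular no vacuum lies over a
smooth Seiberg-Witten curve.

\hd{Rational curves.}
If $\CC$ is rational then $x=t+\sigma^2/t$ and $Y=t^N$, with
$\sigma^{2N}=\kappa$. Thus $P$ is a Chebyshev polynomial and the curve has
$N-1$ nodes. With $\zeta=e^{\pi i/N}$,
$$
\Phi=t^d\prod_{j=1}^{N-1}
\Big(\frac{t-\sigma\zeta^{-j}}{t-\sigma\zeta^{j}}\Big)^{n_j},
\qquad|n_j|\leq\gb .
$$
The normalization of $\Phi\Phi^*$ reads
$(-\sigma^2/q)^d=\zeta^{2\sum_jj(n_j-\gb)}$. Together with
$(-\sigma^2/q)^N=1$ it fixes $\sigma^2$ for each choice of the $n_j$. So
exactly $(2g-1)^{N-1}$ vacua lie over the maximally degenerate curves, and
their eigenvalues are
\be\label{cheb}
c_1(V)=4Ni\,\sigma\sum_{j=1}^{N-1}n_j\sin\frac{\pi j}N .
\ee
For $N=2$ every singular curve is rational. We recover the spectrum
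$8n\,i^{\gb-n}\sqrt q$, $|n|\leq\gb$, of \cite{Mu}, lying over the two
points of the $u$-plane which appear as poles in the formula of \cite{LNS}.
For $N=3$ we get the pattern of eigenvalues of \cite{DX,DIS}. These have
$P=x^3-3\sigma^2x$, so the point observable $c_3$ vanishes.

\hd{New vacua.}
For $N=3$ the condition (\ref{div}) also allows a curve with one node and an
elliptic normalization, on which $s_1-s_1^*$ is a suitable torsion point.
Such vacua do occur. Take $g=2$, $d=1$ and $q=-1$, so that (\ref{main})
becomes $PAB+A^2+B^2=(P^2-4)^2$. With $z=x-\frac13$, put
$$
P=z^2(z+1)+2=x^3-\tfrac13x+\tfrac{56}{27},\qquad
A=(z+1)(P+2),\qquad B=(z-1)A .
$$
Since $(z-1)P+1+(z-1)^2=z^4$, both sides of the equation equal $z^4A^2$. By
Theorem 3 this is a vacuum, with
$$
c_1(V)=4,\qquad c_2=-\tfrac13,\qquad c_3=-\tfrac{56}{27}.
$$
For $N=3$ the value of $\Phi\Phi^*$ does not depend on $g$, so the same pair
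$(P,\Phi)$ is a vacuum for every $g\geq2$. Replacing $\Phi$ by $Y/\Phi$
gives one for $d=2$.

Thus the analogue for $R$ of the conjecture of Daemi and Xie is false in
every genus $g\geq2$. If their Floer ring agrees with $R$ in the expected
way, the conjecture itself is false. We have not proved this agreement.
There is no conflict with \cite{DIS}, whose theorem assumes $c_3=0$.

\hd{What remains.}
Theorem 2 describes $R$ together with its nilpotents, but we have not
computed the multiplicities of the individual vacua. We also have not summed
the recursion for the correlators into one contour integral, as
\cite{LNS} do for $N=2$. The example shows that such a formula must receive
contributions from partially degenerate curves.

\end{document}
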